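\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label=(\arabic*)}

\begin{document}

\title{Non-Multiplicable Upho Lattices\\ Constructed from the Grandparent Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
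\maketitle

\begin{abstract}
A poset is upho if it is isomorphic to each of its principal filters, and it is
multiplicable if its order is left divisibility in a left-cancellative monoid.
Matsuoka found a non-multiplicable upho poset and conjectured that no finitary
upho lattice has this property.

We show that this conjecture is false. Walks in an orientation of the grandparent
graph form a non-multiplicable finite-type $\N$-graded upho lattice. It has three
atoms and its core has five elements, and both numbers are the least possible.

We also prove that the rank-two lattice $M_n$ is the core of exactly $\aleph_0$
upho lattices if $n=3$, and of $2^{\aleph_0}$ if $n\ge4$. This answers the
finiteness question of Hopkins and Lewis. Finally, we give modular
counterexamples, among them the lattice of subgroups of $p$-power index in
$\Z^n$ for $n\ge9$.
\end{abstract}

\tableofcontents

\section{Introduction}

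A poset $P$ is \textbf{upho (upper homogeneous)} if every principal filter
$U(x):=\{y\in P\mid y\ge x\}$ is isomorphic to $P$. The notion is due to Stanley
\cite{Sta20}. Gao, Guo, Seetharaman, and Seidel \cite{GGSS22} obtained upho posets
by ordering left-cancellative monoids by left divisibility, and Fu, Peng, and
Zhang \cite{FPZ24} conjectured that all finitary upho posets arise in this way,
that is, are \textbf{multiplicable}. Matsuoka \cite{Mat26} gave a counterexample
made from walks in the Petersen graph. That poset is not a lattice, and he
conjectured that the statement survives for lattices. The lattice question had
been raised by Hopkins and Lewis \cite[Question 5.1]{HL26}.

The lattice case matters for classification. Hopkins \cite{Hop25} attached to each
finite-type $\N$-graded upho lattice a finite lattice $K$, its core, and asked for
the number $\kappa(K)$ of upho lattices with core $K$. Hopkins and Lewis
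\cite{HL26} proved that only finitely many of these are multiplicable, and that
$\kappa(K)$ is finite if $K$ has no nontrivial automorphism. For the lattice $M_n$
of rank two with $n$ atoms, they showed that $\kappa(M_2)=2$ and that
$\kappa(M_n)$ is at least the number of partitions of $n$. They left open whether
$\kappa(K)$ can be infinite, or even uncountable.

In this paper we disprove the lattice conjecture. Consider the infinite tree in
which each vertex has one parent and two children. Draw an arrow from every vertex
to its two children and to its grandparent, and apply Matsuoka's walk construction
to this directed graph. The result is an upho lattice with core $M_3$
(Theorem~\ref{thm:main}). The obstruction to a multiplication comes from the map
sending $x$ to the join $x^+$ of its covers. In a monoid, this map would act on
words letter by letter. In our lattice it acts with a delay of one step.

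We then determine how small and how numerous the counterexamples can be.
\begin{enumerate}
\item Every upho lattice with at most two atoms is multiplicable
(Theorem~\ref{thm:two}). So $M_3$ is the smallest possible core of a counterexample.
\item We have $\kappa(M_3)=\aleph_0$ and $\kappa(M_n)=2^{\aleph_0}$ for $n\ge4$
(Theorem~\ref{thm:count}). All but finitely many of the lattices with a given core
are non-multiplicable.
\item The conjecture fails for modular lattices. Every subspace lattice of rank at
least three is the core of infinitely many modular counterexamples
(Theorem~\ref{thm:modular}), and rank three is least possible. Stanley's lattice of
subgroups of $p$-power index in $\Z^n$ is a counterexample for all $n\ge9$
(Theorem~\ref{thm:padic}).
\end{enumerate}
The proof of Theorem~\ref{thm:padic} uses a classification theorem of Mohammadi and
Salehi Golsefidy. All the other proofs are elementary.

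A second conjecture in \cite{Mat26} asks only for a monoid with the same
rank-generating function as the poset. We do not settle it, but we prove a weaker
statement in Section~\ref{sec:further}.

\section{Preliminaries}

\subsection{Upho Posets and LCIF Monoids}

We write $x\lessdot y$ if $y$ covers $x$, and we call such a pair an \textbf{edge}.
Throughout, an upho poset $P$ has more than one element and is \textbf{finite-type
$\N$-graded}. This means that it has a minimum $e$ and a rank function
$\rho\colon P\to\N$, with $\rho(e)=0$ and with $\rho$ increasing by one along edges,
that $\rho(x)<\rho(y)$ whenever $x<y$, and that each $P_n:=\rho^{-1}(n)$ is finite.
Such posets are finitary, meaning that every element has finite height. The
elements of $P_1$ are the \textbf{atoms}.

\begin{dfn}
A monoid is \textbf{LCIF} if $xy=xz$ implies $y=z$, and $xy=e$ implies $x=y=e$. An
upho poset $P$ is \textbf{multiplicable} if it carries an LCIF monoid structure in
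which $x\le y$ holds exactly when $y\in xP$.
\end{dfn}

In such a monoid, left multiplication by $x$ is an isomorphism $P\to U(x)$.
Multiplicable posets are called colorable in \cite{HL26}.

\begin{conj}[{\cite[Section 4.3]{Mat26}}]\label{conj:lattice}
Every finitary upho lattice is multiplicable.
\end{conj}

\subsection{Cores of Upho Lattices}

Let $L$ be an upho lattice. For $x\in L$, let $x^+$ be the join of the covers of
$x$, and put $\Delta:=e^+$. The interval $[e,\Delta]$ is the \textbf{core} of $L$.
We write $\kappa(K)$ for the number of isomorphism classes of upho lattices with
core $K$. Every isomorphism $L\to U(x)$ commutes with $+$. In particular,
\begin{equation}\label{eq:plus}
x^+=x\Delta\qquad\text{if $L$ is multiplicable.}
\end{equation}

Suppose that the core is $M_n$. Then every element $x$ has $n$ covers, and $x^+$
covers all of them. Hence
\begin{equation}\label{eq:shift}
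x\lessdot y\quad\Longrightarrow\quad y\lessdot x^+\lessdot y^+ ,
\end{equation}
and $+$ is order-preserving. We call two distinct covers $y,y'$ of $x$
\textbf{twins} if $y^+=y'^+$. An edge $x\lessdot y$ is a \textbf{twin edge} if $y$
has a twin among the covers of $x$, and a \textbf{single edge} otherwise. This is
the \textbf{type} of the edge. Isomorphisms $L\to U(x)$ preserve types.

\begin{prop}[{\cite[Section 3]{HL26}}]\label{prop:HL}
\leavevmode
\begin{enumerate}
\item A finite lattice is the core of only finitely many multiplicable upho lattices.
\item An upho poset with no nontrivial automorphism is multiplicable.
\end{enumerate}
\end{prop}

\section{Construction of the Counterexample}

\subsection{Upho Lattices Constructed from Trees}

Fix integers $q,d\ge2$. Take the $(q+1)$-regular tree with a distinguished end.
Each vertex $v$ has one parent $\pi(v)$ and $q$ children, and any two vertices have
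a common ancestor. Fix a vertex $v_0$, and define a height function $H$ by
$H(v_0)=0$ and $H(\pi(v))=H(v)-1$.

\begin{dfn}
The directed graph $G_{q,d}$ has an arrow from each vertex $v$ to each of its
children (a \textbf{descent}) and an arrow from $v$ to $\pi^d(v)$ (a \textbf{jump}).
Let
\[
P_{q,d}:=\{(v,n)\mid\text{some directed walk of length $n$ leads from $v_0$ to $v$}\},
\]
where $(v,n)\le(w,n')$ if some directed walk of length $n'-n\ge0$ leads from $v$ to $w$.
\end{dfn}

The graph underlying $G_{q,2}$ is Trofimov's \textbf{grandparent graph}
\cite{Tro85}. The poset is the directed version of the walk poset of \cite{Mat26},
and it is upho for the same reason. For any vertex $u$ there is a tree automorphism
$g$ that commutes with $\pi$ and sends $v_0$ to $u$. Then
$(v,m)\mapsto(g(v),n+m)$ is an isomorphism $P_{q,d}\to U((u,n))$.

\begin{prop}\label{prop:lattice}
$P_{q,d}$ is an upho lattice with core $M_{q+1}$.
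\end{prop}

\begin{proof}
There is a walk from $v$ to $w$ with $k$ jumps and $m$ descents if and only if
$\pi^m(w)=\pi^{dk}(v)$. Necessity follows by induction on the length, and for
sufficiency we make all the jumps first. Since $H(w)-H(v)=m-dk$, the numbers $k$
and $m$ are determined by $v$, $w$, and the length. We may therefore write the
elements of $P_{q,d}$ as triples $(v;k,m)$ with $\pi^m(v)=\pi^{dk}(v_0)$, and
\[
(v;k,m)\le(w;k',m')\iff k\le k',\quad m\le m',\quad \pi^{m'-m}(w)=\pi^{d(k'-k)}(v).
\]
Let $x_i=(v_i;k_i,m_i)$ for $i=1,2$, with $m_1\le m_2$. An element
$(w;k,m)\ge x_2$ lies above $x_1$ exactly when $k\ge k_1$ and
\begin{equation}\label{eq:join}
\pi^{m_2-m_1+d(k-k_2)}(v_2)=\pi^{d(k-k_1)}(v_1).
\end{equation}
Both sides of \eqref{eq:join} have height $m_1-dk$, so the equation holds for large
$k$. Let $k_0\ge\max(k_1,k_2)$ be least such that it holds. Then
$z:=(\pi^{d(k_0-k_2)}(v_2);k_0,m_2)$ is an upper bound of $x_1$ and $x_2$. Any upper
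bound $(w;k,m)$ satisfies $k\ge k_0$, $m\ge m_2$, and
$\pi^{m-m_2}(w)=\pi^{d(k-k_2)}(v_2)$, so it lies above $z$. Thus joins exist. Meets
exist because there is a minimum and all intervals are finite.

The element $(v;k,m)$ has $q+1$ covers, and $(\pi^{d-1}(v);k+1,m+1)$ covers each of
them. Hence the core is $M_{q+1}$, and
\begin{equation}\label{eq:delay}
(v;k,m)^+=(\pi^{d-1}(v);k+1,m+1).\qedhere
\end{equation}
\end{proof}

\subsection{A Non-multiplicable Upho Lattice}

The next theorem is our main result. It disproves Conjecture~\ref{conj:lattice}.

\begin{thm}\label{thm:main}
For all $q,d\ge2$, the upho lattice $P_{q,d}$ is not multiplicable. For fixed $q$,
the lattices $P_{q,d}$ are pairwise non-isomorphic.
\end{thm}

\begin{proof}
Since $d\ge2$, equation \eqref{eq:delay} shows that the twin edges are exactly the
descents. So the set of elements reached from $e$ along $j$ twin edges is
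\[
B_j=\{(w;0,j)\mid\pi^j(w)=v_0\}.
\]
By \eqref{eq:delay} again, $+$ is constant on $B_j$ for $j<d$, and it takes $q$
values on $B_d$. Thus $d$ is an invariant of the lattice.

Assume that $P_{q,d}$ is multiplicable. Left multiplications preserve twin edges,
so every element of $B_d$ is a product $b_1\cdots b_d$ with $b_i\in B_1$. All
$b\in B_1$ have the same $b^+$, which covers $\Delta$. By \eqref{eq:plus} there is
an atom $c$ such that $b\Delta=\Delta c$ for all $b\in B_1$. Therefore
\[
(b_1\cdots b_d)^+=b_1\cdots b_d\,\Delta=\Delta c^d .
\]
So $+$ is constant on $B_d$, which is a contradiction.
\end{proof}

\subsection{Minimality of the Counterexample}

The lattice $P_{2,2}$ has three atoms. No counterexample has fewer.

\begin{thm}\label{thm:two}
Every upho lattice $L$ with at most two atoms is multiplicable.
\end{thm}

\begin{proof}
With one atom, $L\cong\N$. Suppose that there are two atoms $a,b$. If $x\lessdot y$,
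then $y<x^+$ and $\rho(y^+)>\rho(x^+)$, so exactly one cover of $y$ lies below
$x^+$. Hence an automorphism that fixes $x$ and its covers also fixes the covers of
$y$. By induction, an automorphism that fixes $a$ and $b$ is trivial. In view of
Proposition~\ref{prop:HL}(2), we may assume that $\Aut(L)=\{1,g\}$ with $g(a)=b$.

Given isomorphisms $\alpha\colon L\to U(a)$ and $\beta\colon L\to U(b)$, let
$\psi_w$ denote the composite corresponding to a word $w$ in $\alpha,\beta$. Every
element of $L$ has the form $\psi_w(e)$. We claim that $\beta$ can be chosen so that
\[
\psi_u=\psi_{u'},\qquad \psi_u(e)=\Delta
\]
for some word $u$ starting with $\alpha$ and some word $u'$ starting with $\beta$.
In each of the following two cases, we first choose $\beta$ and then take any $u$
that starts with $\alpha$ and satisfies $\psi_u(e)=\Delta$.

If $g$ acts trivially on $U(\Delta)$, put $\beta=g\alpha$ and obtain $u'$ by
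changing the first letter of $u$. Then $\psi_{u'}=g\psi_u=\psi_u$. Otherwise $g$
restricts to the only nontrivial automorphism of $U(\Delta)$, so $g\psi=\psi g$ for
every isomorphism $\psi\colon L\to U(\Delta)$. Put $\beta=g\alpha g$ and obtain $u'$
by changing every letter of $u$. Then $\psi_{u'}=g\psi_ug=\psi_u$. This proves the
claim.

We now show by induction on the length that $\psi_w(e)=\psi_{w'}(e)$ implies
$\psi_w=\psi_{w'}$. If $w$ and $w'$ have the same first letter, we cancel it.
Otherwise, say that $w$ starts with $\alpha$ and $w'$ with $\beta$. The common value
lies above $a\vee b=\Delta$, so it equals $\psi_{uv}(e)$ for some word $v$. The first
case gives $\psi_w=\psi_{uv}=\psi_{u'v}=\psi_{w'}$.

Thus $\psi_w\mapsto\psi_w(e)$ is a bijection from the monoid generated by
$\alpha,\beta$ onto $L$. This monoid is LCIF, and its left divisibility order
corresponds to the order of $L$.
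\end{proof}

\section{Upho Lattices with a Core of Rank Two}

In this section we determine $\kappa(M_n)$ for all $n\ge3$.

\begin{thm}\label{thm:count}
We have $\kappa(M_3)=\aleph_0$, and $\kappa(M_n)=2^{\aleph_0}$ for $n\ge4$. For each
$n$, all but finitely many upho lattices with core $M_n$ are non-multiplicable.
\end{thm}

The last assertion is Proposition~\ref{prop:HL}(1). Theorem~\ref{thm:main} gives
$\kappa(M_3)\ge\aleph_0$, and $\kappa(M_n)\le2^{\aleph_0}$ holds because our posets
are countable. The two remaining bounds are Propositions~\ref{prop:continuum}
and~\ref{prop:countable}.

\subsection{Twisted Presentations}

Hopkins and Lewis \cite{HL26} realize the core $M_n$ by monoids with quadratic
relations. We twist such relations by a self-similar group action, in the sense of
\cite{Nek05}.

Let $X$ be an alphabet with $n\ge2$ letters. Let a group $\Gamma$ act on the set
$X^*$ of words, preserving lengths. We assume that for all $g\in\Gamma$ and
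$x\in X$ there is $g'\in\Gamma$ with $g(xw)=g(x)g'(w)$ for all words $w$. Fix a map
$f\colon X\to X$ and elements $g_x\in\Gamma$ for $x\in X$, and put
\[
\langle x,w\rangle:=x\,f(x)\,g_x(w).
\]
A \textbf{move} replaces a word $u\langle x,w\rangle$ by $u\langle y,w\rangle$. Let
$\sim$ be the equivalence relation generated by the moves, and let $[u]$ be the
class of $u$. Write $[u]\le[v]$ if $v\sim uw$ for some word $w$.

\begin{prop}\label{prop:twist}
Suppose that for each $g\in\Gamma$ there is $\hat g\in\Gamma$ such that
\begin{equation}\label{eq:equiv}
g(\langle x,w\rangle)=\langle g(x),\hat g(w)\rangle\qquad(x\in X,\ w\in X^*).
\end{equation}
Then $L:=X^*/{\sim}$ is an upho lattice with core $M_n$, and $\Delta=[xf(x)]$ for
every $x\in X$. For each word $u$, the map $[w]\mapsto[uw]$ is an isomorphism
$L\to U([u])$.
\end{prop}

\begin{proof}
By \eqref{eq:equiv}, $\Gamma$ preserves $\sim$. Following Garside's classical
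argument \cite{Gar69}, we show that for letters $x,y$, the relation $xu\sim yv$
implies one of the following:
\begin{enumerate}[(a)]
\item $x=y$ and $u\sim v$;
\item $u\sim f(x)g_x(w)$ and $v\sim f(y)g_y(w)$ for some word $w$.
\end{enumerate}
For $x=y$, (b) implies (a), so the claim includes left cancellation. We use
induction on the length. A single move satisfies (a) or (b), so it suffices to show
that the relation ``(a) or (b)'' is transitive. This is clear unless both steps
satisfy (b). In that case the middle word $yv$ gives
$f(y)g_y(w)\sim f(y)g_y(w')$. By induction $g_y(w)\sim g_y(w')$, so $w\sim w'$, and
(b) holds for the two outer words.

If $u$ and $u'$ differ by a move, then every extension of $u$ differs by a move from
an extension of $u'$. This is because each $g_x$ maps the extensions of $w$ onto
those of $g_x(w)$. So $\le$ is a well-defined partial order, graded by length. By
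left cancellation, $[w]\mapsto[uw]$ is an isomorphism onto $U([u])$.

By (b), the element $[xf(x)]$ is the join of any two distinct atoms. So any two
covers of an element have a join, and \eqref{eq:shift} holds. By induction, every
element of rank at most $m$ lies below $\Delta_m$, where $\Delta_0:=e$ and
$\Delta_{m+1}:=\Delta_m^+$. A finite bounded poset is a lattice provided that any two
elements covering a common element have a join \cite[Lemma 2.1]{BEZ90}. Hence every
interval $[e,\Delta_m]$ is a lattice, and so is their increasing union $L$.
\end{proof}

The following example shows that Proposition~\ref{prop:HL}(2) already fails for
lattices with just one nontrivial automorphism.

\begin{ex}
Let $X=\{a,b,z\}$ and $\Gamma=\{1,g\}$, where $g$ exchanges $a$ and $b$ in the first
position and changes nothing else. Let $f(x)=a$ for all $x$, and let $g_a=g_b=1$ and
$g_z=g$. Then \eqref{eq:equiv} holds with $\hat g=1$. We find
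$a^+=b^+=[aaa]$ and $z^+=[aab]$. So $a$ and $b$ are twins, and $\Delta$ is a twin
cover of every atom. An automorphism that fixes $x$ and a cover $y$ of $x$ therefore
fixes all covers of $y$. It follows that $\Aut(L)=\{1,g\}$.

If $L$ were multiplicable, there would be a map $\phi\colon X\to\{a,b\}$ with
$x\phi(x)=\Delta$, and then $x^+=x\Delta=\Delta\phi^2(x)$. The equality
$\phi^2(a)=\phi^2(b)$ forces $\phi(a)=\phi(b)$. So $\phi^2$ would be constant,
although $z^+\ne a^+$.
\end{ex}

\subsection{Uncountably Many Lattices with Core $M_n$ for $n\ge4$}

\begin{prop}\label{prop:continuum}
Let $n\ge4$. There are pairwise non-isomorphic upho lattices $L_A$ with core $M_n$,
indexed by the subsets $A\subset\{1,2,\dots\}$.
\end{prop}

\begin{proof}
Let $S$ be a set of $n-2$ letters, and let $t$ be one more letter. A word over
$S\cup\{t\}$ is \textbf{reduced} if adjacent letters are distinct. Let $V$ be the
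free $\F_2[\gamma]$-module with a basis $b_w$ indexed by the reduced words, and put
$h:=b_\emptyset$.

Define an $\F_2$-linear map $\lambda\colon V\to\F_2$ as follows. It vanishes on
$\gamma V$, and $\lambda(b_w)=1$ exactly when $w=tv$ with $v\in S^*$ and $|v|\in A$.
For $s\in S$, define an $\F_2[\gamma]$-linear map $\beta_s\colon V\to V$ by
\[
\beta_sb_w=b_{ws},\qquad \beta_sb_{ws}=\gamma b_w\qquad(\text{$w$ not ending in $s$}).
\]
Define an $\F_2$-linear map $\alpha\colon V\to V$, recursively in the power of
$\gamma$, by
\begin{gather*}
\alpha b_w=b_{wt},\qquad \alpha b_{wt}=\gamma b_w+\lambda(b_w)h
\qquad(\text{$w$ not ending in $t$}),\\
\alpha(\gamma k)=\gamma\alpha k+\lambda(k)b_t\qquad(k\in V).
\end{gather*}
We claim that for all $k\in V$,
\begin{equation}\label{eq:ops}
\beta_s^2k=\gamma k,\qquad\lambda(\alpha k)=0,\qquad\alpha^2k=\gamma k+\lambda(k)h.
\end{equation}
The first identity is clear. The second holds because $\lambda$ vanishes on $h$, on
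each $b_{wt}$, and on $\gamma V$. The third holds by definition for $k=b_w$ when $w$
does not end in $t$. Next,
\[
\alpha^2b_{wt}=\gamma b_{wt}+\lambda(b_w)b_t+\lambda(b_w)b_t=\gamma b_{wt},
\]
as required. Finally, if the third identity holds for $k$, then it holds for
$\gamma k$, since $\alpha b_t=\gamma h$ and
\[
\alpha^2(\gamma k)=\gamma\alpha^2k+\lambda(\alpha k)b_t+\lambda(k)\gamma h=\gamma^2k.
\]

Let $X:=S\cup\{t_0,t_1\}$, with indices in $\F_2$. The additive group $\Gamma:=V$
acts on $X^*$ by the recursion
\[
k\cdot(t_iw)=t_{i+\lambda(k)}\,(\alpha k\cdot w),\qquad
k\cdot(sw)=s\,(\beta_sk\cdot w).
\]
Put $f(t_i)=t_0$, $g_{t_i}=ih$, $f(s)=s$, and $g_s=0$. By \eqref{eq:ops},
\[
k\cdot\langle t_i,w\rangle
=t_{i+\lambda(k)}\,t_0\,\bigl((\alpha^2k+ih)\cdot w\bigr)
=\langle t_{i+\lambda(k)},\gamma k\cdot w\rangle,
\]
and $k\cdot\langle s,w\rangle=\langle s,\gamma k\cdot w\rangle$. So
Proposition~\ref{prop:twist} gives an upho lattice $L_A$ with core $M_n$.

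It remains to recover $A$ from $L_A$. We have $[u]^+=[ut_0t_0]$, and
\[
t_it_0w\sim t_0t_0\,(ih\cdot w),\qquad st_0t_0w\sim sssw\sim t_0t_0sw.
\]
Thus $[t_0]^+=[t_1]^+=[t_0t_0t_0]$ and $[s]^+=[t_0t_0s]$. So the twin edges are
those labeled $t_0$ or $t_1$.

For $j\ge1$, consider the chains $e=x_0\lessdot\dots\lessdot x_{j+2}$ in which the
first and last edges are twin edges, all other edges are single, and
$x_{r+2}\ne x_r^+$ for every $r$. Let $E_j$ be the set of their top elements. It
consists of the classes $[t_ivt_l]$, where $v\in S^*$ is reduced and has length $j$.
Since $h\cdot(t_0vt_0)=t_0\,v\,t_{\lambda(b_{tv})}$, we get
\[
[t_ivt_l]^+=[t_i\,v\,t_0t_0t_0]=[t_it_0\,t_0vt_0]
=[t_0t_0\;t_0\,v\,t_{i\lambda(b_{tv})}].
\]
No move applies to the words $t_0vt_0$ and $t_0vt_1$, so their classes are all
distinct. There are $N_j:=(n-2)(n-3)^{j-1}>0$ choices for $v$. By left cancellation,
$+$ takes $2N_j$ values on $E_j$ if $j\in A$, and $N_j$ values otherwise. The set
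$E_j$ is defined by the order alone, so $L_A$ determines $A$.
\end{proof}

\subsection{Countably Many Lattices with Core $M_3$}

Let $L$ be an upho lattice with core $M_n$, and put $T:=L\setminus U(\Delta)$.

\begin{lem}\label{lem:tree}
Every $w\in T\setminus\{e\}$ covers exactly one element $\bar w$. The only cover of
$w$ outside $T$ is $\bar w^+$.
\end{lem}

\begin{proof}
Suppose that $w$ covers $u\ne u'$. Then $x:=u\wedge u'$ has two distinct covers
below $w$, so $w\ge x^+\ge\Delta$, a contradiction. A cover of $w$ outside $T$ must
equal $w\vee\Delta$, and $\bar w^+$ is such a cover by \eqref{eq:shift}.
\end{proof}

Thus $T$ is a rooted tree. The edges of $L$ are those of $T$, those of $U(\Delta)$,
and the edges $w\lessdot\bar w^+$.

\begin{prop}\label{prop:countable}
There are only countably many upho lattices with core $M_3$.
\end{prop}

\begin{proof}
We divide these lattices into countably many classes and show that each class is
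finite. To prove that two lattices $L,L'$ are isomorphic, it suffices by K\H{o}nig's
lemma to find, for every $m$, an isomorphism between their parts of rank at most
$m$. We do this by induction on $m$, the cases $m\le1$ being trivial. All maps below
are defined only up to rank $m$, where ranks are measured in $L$ and $L'$.

The induction hypothesis for $m-2$ gives an isomorphism
$\theta_1\colon U(\Delta)\to U(\Delta')$. It commutes with $+$ on elements of rank
at most $m-2$. We construct, rank by rank, an isomorphism of rooted trees
$\theta_0\colon T\to T'$ such that
\begin{equation}\label{eq:glue}
\theta_0(w)^+=\theta_1(w^+)\qquad(w\in T,\ \rho(w)\le m-2).
\end{equation}
By Lemma~\ref{lem:tree}, $\theta_0\cup\theta_1$ is then the required isomorphism.
Condition \eqref{eq:glue} holds for $w=e$. If it holds for $\bar w$, then $\theta_1$
sends $\bar w^{++}$ to its counterpart in $L'$, provided that its rank is at most
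$m$.

\medskip\noindent\emph{Case 1: there are no twins.}
The map $+$ sends the children of $w\ne e$ in $T$ bijectively onto the covers of
$w^+$ other than $\bar w^{++}$. It sends the children of $e$ bijectively onto the
covers of $\Delta$. So at each step we can extend $\theta_0$ in accordance with
\eqref{eq:glue}. This class has at most one member.

\medskip\noindent\emph{Case 2: $+$ is constant on the atoms.}
We strengthen the induction by requiring that a given atom of $L$ go to a given atom
of $L'$. We may then choose $\theta_1$ so that \eqref{eq:glue} holds for atoms. Every
child $c$ of an element $w\ne e$ satisfies $c^+=\bar w^{++}$. Hence every $\theta_0$
satisfies \eqref{eq:glue}, and we choose one that matches the given atoms. This
class also has at most one member.

\medskip
In the remaining cases, each element has two twin covers and one single cover. For
an edge $x\lessdot y$, let $\sigma(x\lessdot y)$ be the edge $y\lessdot x^+$. Then
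$\sigma^2(x\lessdot y)$ is the edge $x^+\lessdot y^+$.

Suppose that $\sigma$ sends the two twin edges at $e$ to edges of different types.
Then an automorphism that fixes an element fixes all of its covers, so $\Aut(L)$ is
trivial. By Proposition~\ref{prop:HL}, there are only finitely many such $L$.

We may therefore assume that $\sigma$ induces a map on the two types. It cannot send
both types to ``single'', since $+$ would then be constant on the atoms. From now on
we require all isomorphisms to preserve types. For lattices with the same map on
types, this is automatic on the edges $w\lessdot\bar w^+$.

\medskip\noindent\emph{Case 3: $\sigma$ sends both types to ``twin''.}
We require that a given twin atom go to a given twin atom. The map $+$ sends the
atoms onto the two twin covers of $\Delta$, so we may choose $\theta_1$ such that
\eqref{eq:glue} holds for atoms. Each $w\ne e$ in $T$ has one twin child, which $+$
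sends to $\bar w^{++}$. It also has one single child, which $+$ sends to the twin of
$\bar w^{++}$. So every type-preserving $\theta_0$ satisfies \eqref{eq:glue}, and
this class has at most one member.

\medskip\noindent\emph{Case 4: $\sigma$ permutes the types.}
Now $\sigma^2$ preserves types, so $+$ preserves the types of edges. Call a saturated
chain \textbf{straight} if no edge $\varepsilon$ in it is followed by an edge of the
same type as $\sigma(\varepsilon)$. Along a straight chain the types are constant if
$\sigma$ exchanges the types, and they alternate if $\sigma$ fixes them.

Consider the straight chains of length $j$ that start at $e$ with a twin edge. Let
$d\in\{2,3,\dots,\infty\}$ be the least $j$ such that $+$ is not constant on their
top elements. By homogeneity, any other starting point gives the same $d$. It follows
by induction on the length that $+$ is constant on the tops of straight chains with a
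given starting point, a given first type, and a given length less than $d$. So for
each edge $\varepsilon$ and each integer $1\le j\le d$, there is a well-defined
element
\[
c_j(\varepsilon):=x^+,\qquad
\text{$x$ the top of any straight chain of length $j$ with first edge $\varepsilon$.}
\]
The elements $c_j(\varepsilon)$ form a chain, and the edge
$c_{j-1}(\varepsilon)\lessdot c_j(\varepsilon)$ has the type of the $j$-th edge of
such a straight chain. We record two facts.
\begin{enumerate}[(i)]
\item If $\varepsilon,\varepsilon'$ are the two twin edges at an element, then
$c_j(\varepsilon)=c_j(\varepsilon')$ for $j<d$. If $d<\infty$, then
$c_d(\varepsilon)$ and $c_d(\varepsilon')$ are the two twin covers of
$c_{d-1}(\varepsilon)$. Indeed, they are distinct covers of the same type.
\item If $d<\infty$ and $\varepsilon$ is single, then $c_d(\varepsilon)$ is the
single cover of $c_{d-1}(\varepsilon)$. Indeed, by (i) and the description of the
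types above, the first and $d$-th edges of any straight chain have the same type.
\end{enumerate}

We show that the map on types and the number $d$ determine $L$. A \textbf{line} is a
pair of infinite straight chains from $e$, one starting with each type. A line
$\ell$ lies in $T$, and its image $\ell^+$ is a line of $U(\Delta)$. We strengthen
the induction by requiring that a given line $\ell$ go to a given line $\ell'$.
Choose $\theta_1$ sending $\ell^+$ to $\ell'^+$. We construct $\theta_0$ so that it
sends $\ell$ to $\ell'$ and so that, for every edge $\varepsilon$ of $T$,
\begin{equation}\label{eq:ahead}
\theta_1(c_j(\varepsilon))=c_j(\theta_0(\varepsilon))
\qquad(j\le d,\ \rho(c_j(\varepsilon))\le m).
\end{equation}
The case $j=1$ is \eqref{eq:glue}.

Match the edges at $e$ according to the lines. For an edge $\varepsilon$ on $\ell$,
all $c_j(\varepsilon)$ lie on $\ell^+$, so \eqref{eq:ahead} holds. For the remaining
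twin edge it follows from (i).

Now suppose that $\theta_0$ has been defined on the edge
$\varepsilon=(\bar w\lessdot w)$. Let $\eta$ be an edge of $T$ starting at $w$.

First assume that $\eta$ continues $\varepsilon$ straight. Then
$c_j(\eta)=c_{j+1}(\varepsilon)$ for $j<d$, so \eqref{eq:ahead} is inherited for
these $j$. If $\eta$ is single, the case $j=d$ follows from (ii). If $\eta$ is a twin
edge, then both twin edges at $w$ lie in $T$. By (i), one of the two ways of matching
them with the twin edges at $\theta_0(w)$ satisfies \eqref{eq:ahead} for $j=d$. If
one of these edges lies on $\ell$, then the matching that follows the lines does so,
because $\theta_1$ sends $\ell^+$ to $\ell'^+$, and we choose that matching.

Finally assume that $\eta$ does not continue $\varepsilon$ straight. Then $\eta$ has
the same type as $\eta_0:=(w\lessdot\bar w^+)$, so $\eta$ and $\eta_0$ are the two
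twin edges at $w$. Each $c_j(\eta_0)$ is computed inside $U(\Delta)$ from the element
$\bar w^+$, using only types and $+$. Hence $\theta_1$ sends it to its counterpart in
$L'$, and (i) gives \eqref{eq:ahead} for $\eta$.

This completes the induction. Case 4 thus contains at most two lattices for each
value of $d$.
\end{proof}

\section{Modular Counterexamples}

Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and residue field
$\F_q$ of characteristic $p$. Let $L_n(R)$ be the set of submodules of finite
colength in $R^n$, ordered by reverse inclusion. Stanley observed that this is a
modular upho lattice; see \cite[Section 1]{Hop25}. Here $x^+=\varpi x$, and the core
is the lattice $B_n(q)$ of subspaces of $\F_q^n$.

Let $W$ be the ring of integers of the unramified extension of $\Q_p$ with residue
field $\F_q$. For $k\ge1$, put $R_k:=W[\varpi]/(\varpi^k-p)$.

\begin{thm}\label{thm:modular}
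Let $n\ge3$. The modular upho lattices $L_n(R_k)$, $k\ge1$, all have core $B_n(q)$
and are pairwise non-isomorphic. All but finitely many of them are
non-multiplicable.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:HL}(1), it suffices to recover $k$ from the lattice. We use
the classical von Staudt construction of addition. Applying $+$ to $e$ a total of
$N$ times gives $\varpi^NR_k^n$. So for every $N$, the lattice $L_n(R_k)$ determines
the submodule lattice of $S^n$, where $S:=R_k/\varpi^NR_k$.

A submodule of $S^n$ is free of rank one exactly when its own submodules form a chain
of length $N$. Choose four such submodules $C_1,\dots,C_4$ so that the sum of any
three is direct and equal to $C_1+C_2+C_3$. This is possible since $n\ge3$, and it is
a condition on the lattice alone. For any such choice there are generators $b_i$ of
$C_i$ with $b_4=b_1+b_2+b_3$. Put
\[
D:=(C_2+C_3)\cap(C_1+C_4)=S(b_2+b_3),\qquad Y_j:=S(b_1+jb_2).
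\]
Then $Y_0=C_1$. Also $(Y_j+D)\cap(C_2+C_4)=S(b_1+(j+1)b_2+b_3)$, so
\[
Y_{j+1}=\bigl(((Y_j+D)\cap(C_2+C_4))+C_3\bigr)\cap(C_1+C_2).
\]
Hence the lattice determines the length of $(Y_0+Y_p)/Y_0\cong pS$. This length is
$N-k$ for all $N\ge k$.
\end{proof}

\begin{rem}
Rank three is least possible here. Let $L$ be modular with core $M_n$, and suppose
that $a,b$ are twin atoms. Choose children $c$ of $a$ and $c'$ of $b$ in $T$. Both
are covered by $a^+$, so by modularity they cover a common element. This contradicts
Lemma~\ref{lem:tree}. So $L$ has no twins. Case 1 in the proof of
Proposition~\ref{prop:countable} works for every $n$ and shows that $L$ is unique.
It is therefore the lattice of the monoid
$\langle x_1,\dots,x_n\mid x_1^2=\dots=x_n^2\rangle$.
\end{rem}

The proof of Theorem~\ref{thm:modular} does not say which $k$ give counterexamples.
We now give explicit ones. Note that $L_n(\Z_p)$ is isomorphic to the lattice of
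subgroups of $p$-power index in $\Z^n$. We use two known theorems.
\begin{enumerate}[(A)]
\item (Baer \cite{Bae39}; see \cite[Section 2.6]{Sch94}.) For $n\ge3$, every
automorphism of the subgroup lattice of $(\Z/p^N\Z)^n$ is induced by a group
automorphism.
\item (Mohammadi and Salehi Golsefidy \cite{MSG12}.) For $n\ge9$, no discrete subgroup
of $\PGL_n(\Q_p)$ acts transitively on the vertices of the Bruhat--Tits building,
that is, on the homothety classes of $\Z_p$-lattices in $\Q_p^n$.
\end{enumerate}

\begin{thm}\label{thm:padic}
For every prime $p$ and every $n\ge9$, the lattice $L:=L_n(\Z_p)$ is not
multiplicable.
\end{thm}

\begin{proof}
Put $\Lambda:=\Z_p^n$ and $H:=\GL_n(\Q_p)/\Z_p^\times$. An automorphism of $L$ fixes
each $p^N\Lambda$. By (A) and the compactness of $\GL_n(\Z_p)$, it is induced by an
element of $\GL_n(\Z_p)$. Hence every isomorphism $L\to U(x)$ is induced by an
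element of $H$. This element is unique, since only the scalars in $\Z_p^\times$ fix
every member of $L$.

Assume that $L$ is multiplicable. The left multiplications form a submonoid
$M\subset H$ such that $m\mapsto m\Lambda$ is a bijection $M\to L$. We identify $L$
with $M$, so that $\Delta\Lambda=p\Lambda$. For an atom $a$, the element
$a\Delta=a^+$ covers $\Delta$, so $\Delta^{-1}a\Delta$ is an atom. Thus conjugation
by $\Delta$ permutes the atoms, and $\Delta^r$ is central in $M$ for some $r\ge1$.
The element $p^{-r}\Delta^r$ fixes $\Lambda$ and commutes with $M$. So it fixes every
$m\Lambda$ and is trivial in $H$. Therefore $p^r\in M$.

Every element of $M$ left-divides a power of $p^r$, so
$\Gamma:=\bigcup_{j\ge0}p^{-rj}M$ is a group. It acts transitively on the
$\Z_p$-lattices in $\Q_p^n$. It also acts freely, because $m\Lambda=p^{rj}\Lambda$
implies $m=p^{rj}$. So the image of $\Gamma$ in $\PGL_n(\Q_p)$ is vertex-transitive,
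and it meets the open subgroup $\PGL_n(\Z_p)$ in at most $r$ elements. This image is
therefore discrete, contrary to (B).
\end{proof}

\section{Further Discussions}\label{sec:further}

\subsection{Rank-Generating Functions}

Matsuoka \cite[Section 4.3]{Mat26} also conjectured that every upho poset has the
same rank sequence as some multiplicable one. Our lattices do not refute this. The
core determines the rank sequence \cite{Hop25}, and both $M_n$ and $B_n(q)$ are cores
of multiplicable lattices \cite{HL26}. We can prove the conjecture only after taking
partial sums, that is, for posets of the form $P\times\N$.

\begin{prop}
For every upho poset $P$ there is a multiplicable upho poset $M$ with
$|M_n|=|P_0|+\dots+|P_n|$ for all $n$.
\end{prop}

\begin{proof}
Let $X$ be the set of atoms, and choose an isomorphism $P\to U(a)$ for each $a\in X$.
Composing these identifies $X^*$ with the set of finite saturated chains starting at
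$e$. Order $X$ linearly. For each element of $P$, take the lexicographically least
word whose chain ends there, and let $N$ be the set of these words. Then $N$ contains
$|P_n|$ words of length $n$. It is closed under taking prefixes and suffixes, because
a smaller replacement for either would give a smaller word with the same endpoint.

The rest is in the spirit of the convolution of Fu, Peng, and Zhang \cite{FPZ24}. Add
a new letter $o$. For a word $w$ over $X\cup\{o\}$, let $s(w)$ be its longest suffix
in $N$. Identify two words if they have the same length and the same value of $s$.
Since $N$ is prefix-closed, $s(wx)$ depends only on $s(w)$ and the letter $x$. If two
distinct words are identified, then neither lies in $N$. Moreover $s(xw)=s(w)$
whenever $xw\notin N$, and in particular whenever $w\notin N$. It follows that the
identification is a congruence and that the quotient monoid $M$ is left-cancellative.
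Its elements of length $n$ are represented uniquely by the words $o^{n-|v|}v$ with
$v\in N$ and $|v|\le n$.
\end{proof}

\subsection{Open Problems}

The conjecture on rank sequences remains open in general. For lattices it takes the
following form.

\begin{ques}
Does every upho lattice have the same rank sequence as some multiplicable upho poset?
More strongly, is every core the core of a multiplicable upho lattice?
\end{ques}

Theorem~\ref{thm:padic} leaves out the small dimensions.

\begin{ques}
For which primes $p$ and which $3\le n\le8$ is $L_n(\Z_p)$ multiplicable?
\end{ques}

\end{document}
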